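\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{gproblem}{Gerstenhaber Problem}
\newtheorem*{bquestion}{Bergman Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Ann}{\mathrm{Ann}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A short proof of the linear bound]{A short proof of the linear bound and exponential growth for commuting matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by a short elementary argument that $m$ commuting $n\times n$ matrices generate an algebra of dimension at most $2^{m-1}n$. This is the main step in a simpler proof of the full theorem by which Li, Luo, Song and Zeng answered Bergman's question.
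\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ and pairwise commuting matrices $A_1,\dots,A_m\in\M_n(\F)$. This note gives a simple proof that, for fixed $m$, the dimension of the unital algebra $\F[A_1,\dots,A_m]$ grows at most linearly in $n$.

\subsection*{Gerstenhaber problem}
The dimension is at most $n$ when $m=1$, by Cayley--Hamilton, and when $m=2$, by the work of Motzkin--Taussky \cite{MT} and Gerstenhaber \cite{Ger}. The four matrix units $E_{13},E_{14},E_{23},E_{24}\in\M_4(\F)$, however, commute and generate an algebra of dimension $5$. Only $m=3$ is undecided.

\begin{gproblem}
Do three commuting $n\times n$ matrices always generate an algebra of dimension at most $n$?
\end{gproblem}

Partial results are discussed in \cite{Berg,HO}.

\subsection*{Bergman question}
If $m$ is unrestricted, the largest possible dimension is $\lfloor n^2/4\rfloor+1$ \cite{Schur,Jac}. For complex matrices, Bernstein's work on $p$-adic groups contains the bound $n^{2-2^{1-m}}$ (see \cite{Bern} and \cite[\S4.10]{BZ}), and Kemarsky \cite{Kem} obtained $(m+1)n^{2-2/(m+1)}$. The best constants in a linear bound are
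\[
c_m(\F)=\sup\frac{\dim_\F\F[A_1,\dots,A_m]}{n},\qquad r_m=\sup_\F c_m(\F),
\]
where the first supremum runs over all $n\ge1$ and all commuting $m$-tuples in $\M_n(\F)$. Their finiteness was raised in \cite[\S6]{Berg}.

\begin{bquestion}
Does $r_m<\infty$ hold for every $m$?
\end{bquestion}

Li, Luo, Song and Zeng \cite{LLSZ} showed that it does. They combine a cyclic submodule of maximal dimension with an inequality for the colength of a product of two ideals. That inequality is proved by passing to initial ideals, integrating in polar coordinates and applying Minkowski's inequality. Luo, Song and Zeng \cite{LSZ} then obtained $r_m\le\Gamma(m)/\Gamma(\frac{m+1}{2})^2$ by adding tensor powers and a slope filtration to the same two ingredients. These are the only earlier proofs of a linear bound that we know.

\subsection*{Linear bound}
We prove all of \cite[Theorem 1.1]{LLSZ}. The first inequality in (i) is an addition to that statement.

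\begin{theorem}\label{thm}
The following hold for every field $\F$.
\begin{enumerate}[(i)]
\item If $m,n\ge1$ and $A_1,\dots,A_m\in\M_n(\F)$ commute pairwise, then
\[
\dim_\F\F[A_1,\dots,A_m]\le 2^{m-1}n.
\]
Consequently $\dim_\F\F[A_1,\dots,A_m]\le(2^m-1)(n-1)+1$.
\item Both $c_m(\F)^{1/m}$ and $r_m^{1/m}$ tend to $2$ as $m\to\infty$.
\item If $\K$ is the prime subfield of $\F$, then $c_m(\F)=c_m(\K)$ for all $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant of \cite{LSZ} is asymptotic to $2^m/\sqrt{2\pi m}$, so it is better than ours. Our aim is a simple proof. No result of \cite{LLSZ} or \cite{LSZ} is assumed. Apart from linear algebra and basic field theory, we quote only the weak Nullstellensatz, and only for (iii).
\end{remark}

\subsection*{Sketch of proof}
(i) Let $R$ be the algebra, acting on the $n$-dimensional space $V$, and let $t=A_m-\lambda I$ be singular. The new step is the inequality
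\[
\dim R/tR\le2^{m-1}\dim\Ker t,
\]
which comes from one differentiation and a count of exponents modulo $2$. Induction on $n$ gives $\dim tR\le2^{m-1}\dim tV$, and rank plus nullity is $n$. No products of ideals, volumes or integral inequalities are needed. The device of splitting off the ideal $tR$ comes from the classical proof of Bernstein's bound; see \cite[Appendix C]{Ren}.

(ii) The matrices giving the lower bound are, up to relabelling, those of \cite[\S3]{LLSZ}. There the defining relation of a graded algebra is determined, its Hilbert function is computed, and the truncation degree is sent to infinity. We truncate before the first relation can occur. It then suffices to count the roots of one polynomial.

(iii) As in \cite[\S4]{LLSZ}, we specialize to a finite extension of $\K$ and add a primitive element to a nilpotent generator. Only one generator has to be made nilpotent, so the structure theory of Artinian rings is not needed. A degree count replaces the Jordan--Chevalley decomposition.

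\medskip
The dimension of $\F[A_1,\dots,A_m]$ is the rank of the family of monomials in the $A_i$, so it does not change when $\F$ is extended. We use this throughout.

\section{Proof of Theorem \ref{thm}(i)}

\subsection{Parity ingredient}
Our first lemma takes the place of the colength inequality of \cite{LLSZ}, and is essentially its case of two equal ideals. This case has a direct proof by Macaulay's standard monomials \cite{Mac}.

\begin{lemma}\label{lem:parity}
Let $S$ be a finite-dimensional commutative algebra over a field, generated by $k\ge0$ elements. Let $J$ be an ideal of $S$ with $a^2=0$ for all $a\in J$. Then $\dim S\le2^k\dim S/J$.
\end{lemma}

\begin{proof}
View $S$, and hence $S/J$, as a quotient of the polynomial ring in $x_1,\dots,x_k$. List the monomials by degree, and lexicographically within each degree. This order is compatible with multiplication. Call a monomial \emph{standard} for a quotient if, in that quotient, it is not a linear combination of earlier monomials. The standard monomials form a basis of the quotient.

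Every exponent vector is uniquely of the form $2\alpha+\varepsilon$ with $\alpha\in\mathbb{Z}_{\ge0}^k$ and $\varepsilon\in\{0,1\}^k$. If $x^\alpha$ is not standard for $S/J$, then some polynomial $f=x^\alpha+(\text{earlier terms})$ maps into $J$. Hence
\[
x^\varepsilon f^2=x^{2\alpha+\varepsilon}+(\text{earlier terms})
\]
vanishes in $S$, and $x^{2\alpha+\varepsilon}$ is not standard for $S$. So a standard monomial for $S$ allows at most $\dim S/J$ choices of $\alpha$ and $2^k$ choices of $\varepsilon$.
\end{proof}

\subsection{Generic vector ingredient}
The second lemma is a version of Flanders' maximal-rank argument \cite{Fla}, which was applied to this problem in \cite{LLSZ}. For a generic vector it reduces to the product rule.

\begin{lemma}\label{lem:generic}
Let $A_1,\dots,A_m\in\M_n(\F)$ commute pairwise, and let $\xi$ be a column vector of indeterminates $\xi_1,\dots,\xi_n$. Put $\E=\F(\xi_1,\dots,\xi_n)$ and $R=\E[A_1,\dots,A_m]$. If $a\in R$ and $a\xi=0$, then $a^2=0$.
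\end{lemma}

\begin{proof}
Let $a'$ be the entrywise derivative of $a$ with respect to $\xi_j$. The $A_i$ have constant entries, so $a'\in R$, and $a'$ commutes with $a$. Differentiating $a\xi=0$ gives $a\mathbf{e}_j=-a'\xi$, where $\mathbf{e}_j$ is the $j$-th coordinate vector. Thus $a^2\mathbf{e}_j=-a'a\xi=0$ for every $j$.
\end{proof}

These two lemmas already answer Bergman's question: with $S=R$ and $J=\Ann_R(\xi)$ they give $\dim R\le2^m\dim R\xi\le2^mn$. Working modulo one generator saves a factor of $2$.

\subsection{Proof of Theorem \ref{thm}(i)}

\begin{proof}
We prove the bound $2^{m-1}n$ by induction on $n\ge0$, for all fields at once. For $n=0$ the algebra is zero. Let $n\ge1$, extend $\F$ so that it contains an eigenvalue $\lambda$ of $A_m$, and put $t=A_m-\lambda I$. Take $\xi,\E,R$ as in Lemma \ref{lem:generic}, and put $V=\E^n$ and $W=R\xi$. All dimensions below are over $\E$.

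The algebra $S=R/tR$ is generated by the images of $A_1,\dots,A_{m-1}$. Let $J$ be the image of $\Ann_R(\xi)$ in $S$. Its elements have square zero by Lemma \ref{lem:generic}, and $S/J\cong W/tW$ because $R/\Ann_R(\xi)\cong W$. Lemma \ref{lem:parity} gives
\begin{equation}\label{eq:nullity}
\dim R/tR\le2^{m-1}\dim W/tW\le2^{m-1}\dim\Ker t,
\end{equation}
where the last step uses $\dim W/tW=\dim\Ker(t|_W)$.

The linear maps $a\mapsto at$ and $a\mapsto a|_{tV}$ on $R$ have the same kernel. So $tR$ has the same dimension as the algebra generated by the $A_i|_{tV}$. Since $\dim tV<n$, the induction hypothesis gives
\begin{equation}\label{eq:rank}
\dim tR\le2^{m-1}\dim tV.
\end{equation}
Adding \eqref{eq:nullity} and \eqref{eq:rank}, we get $\dim R\le2^{m-1}n$.

The second bound in (i) is trivial for $n=1$. For $n\ge2$ it follows from
\[
(2^m-1)(n-1)+1-2^{m-1}n=(2^{m-1}-1)(n-2)\ge0.\qedhere
\]
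\end{proof}

\section{Proof of Theorem \ref{thm}(ii)}

\subsection{Preliminaries}
Let $m\ge4$, and put
\[
s=m-2,\qquad k=\lfloor s/2\rfloor,\qquad e=\binom{s}{k}.
\]
Take variables $x=(x_0,\dots,x_k)$, $y=(y_0,\dots,y_{s-k})$ and $z=(z_0,\dots,z_{s-k})$. Let $x_i$ act on $\F[x,y]$ by multiplication. Let $z_j$ act by dividing a monomial by $y_j$ when this is possible, and by sending it to $0$ otherwise. These operators commute, so $\F[x,y]$ is a module over $\F[x,z]$.

Let $V_d\subset\F[x,y]$ be the space of forms of degree $d$. As $\F[x,y]$ has $m$ variables,
\[
\dim V_d=\binom{d+m-1}{m-1}.
\]
Each product $x_iz_j$ maps $V_d$ to itself.

\begin{lemma}\label{lem:action}
If $b\in\F[x,z]$ is nonzero and has total degree at most $d$ in the variables $z$, then $bV_d\ne0$.
\end{lemma}

\begin{proof}
Write $b=\sum_\nu b_\nu(x)z^\nu$ and pick $\nu$ with $b_\nu\ne0$. Apply $b$ to $x_0^{d-|\nu|}y^\nu\in V_d$ and then set $y=0$. The result is $x_0^{d-|\nu|}b_\nu(x)\ne0$.
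\end{proof}

\subsection{Bilinear forms with no relation of low degree}
Define $m$ bilinear forms $h_0,\dots,h_s,u$ in $x$ and $z$ by
\[
\sum_{l=0}^sh_lT^l=\Bigl(\sum_{i=0}^kx_iT^i\Bigr)\Bigl(\sum_{j=0}^{s-k}z_jT^j\Bigr),\qquad u=x_1z_0.
\]

\begin{lemma}\label{lem:relation}
If $G\in\F[H_0,\dots,H_s,U]$ is nonzero and $\deg_UG<e$, then $G(h_0,\dots,h_s,u)\ne0$.
\end{lemma}

\begin{proof}
Over an algebraic closure of $\F(H_0,\dots,H_s)$, factor
\[
\sum_{l=0}^sH_lT^l=H_0\prod_{i=1}^s(1+\gamma_iT).
\]
The field $\F(H_0,\gamma_1,\dots,\gamma_s)$ contains the $s+1$ indeterminates $H_l$, so its $s+1$ generators are algebraically independent over $\F$. Hence the $e$ elements
\[
u_\Lambda=H_0\sum_{i\in\Lambda}\gamma_i\qquad(\Lambda\subset\{1,\dots,s\},\ |\Lambda|=k)
\]
are distinct. Given $\Lambda$, substitute for $x$ the coefficients of $H_0\prod_{i\in\Lambda}(1+\gamma_iT)$, and for $z$ those of $\prod_{i\notin\Lambda}(1+\gamma_iT)$. This sends $h_l$ to $H_l$ and $u$ to $u_\Lambda$. If $G(h_0,\dots,h_s,u)$ were zero, every $u_\Lambda$ would therefore be a root of $G$, viewed as a polynomial in $U$. This contradicts $\deg_UG<e$.
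\end{proof}

\subsection{Proof of Theorem \ref{thm}(ii)}

\begin{proof}
Take $d=e-1$. The forms $h_0,\dots,h_s,u$ give $m$ commuting operators on $V_d$. If $G$ is a nonzero polynomial of total degree at most $d$, then $G(h_0,\dots,h_s,u)$ is nonzero by Lemma \ref{lem:relation}, and it acts as a nonzero operator on $V_d$ by Lemma \ref{lem:action}. So the $\binom{d+m}{m}$ monomials of degree at most $d$ in these operators are linearly independent, and
\[
c_m(\F)\ge\frac{\binom{d+m}{m}}{\binom{d+m-1}{m-1}}=\frac{d+m}{m}\ge\frac em.
\]
As $e$ is the largest of the $s+1$ coefficients $\binom si$, we have $e\ge2^s/(s+1)$. Together with (i), this gives
\[
\frac{2^{m-2}}{m(m-1)}\le c_m(\F)\le r_m\le2^{m-1}.
\]
The $m$-th roots of both outer terms tend to $2$.
\end{proof}

\begin{remark}
The estimate $c_m(\F)\ge e$ obtained in \cite[\S3.3]{LLSZ} also follows from these lemmas. For $d\ge e$, they show that the $e\binom{d-e+m-1}{m-1}$ monomials $h^\alpha u^j$ with $|\alpha|\le d-e$ and $0\le j<e$ are linearly independent on $V_d$. Divide by $\dim V_d$ and let $d\to\infty$.
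\end{remark}

\section{Proof of Theorem \ref{thm}(iii)}

\subsection{Preliminaries}
Let $\K$ be the prime subfield of $\F$. We use the weak Nullstellensatz \cite[Corollary 7.10]{AM}: the quotient of a finitely generated commutative $\K$-algebra by a maximal ideal is a finite extension of $\K$. Since $\K$ is perfect, every finite extension of $\K$ is separable, and so has the form $\K(\theta)$.

\begin{lemma}\label{lem:absorb}
Let $\LL=\K(\theta)$ be a finite extension of $\K$, and let $B\in\M_n(\LL)$ be nilpotent. Then $\K[\theta I+B]=\LL[B]$.
\end{lemma}

\begin{proof}
The left side is contained in the right. Let $T^k$ be the minimal polynomial of $B$ over $\LL$, and let $f$ be the minimal polynomial of $\theta$ over $\K$. If $g\in\K[T]$ vanishes at $\theta I+B$, then $(T-\theta)^k$ divides $g$. As $\theta$ is a simple root of $f$, it follows that $f^k$ divides $g$. Hence
\[
\dim_\K\K[\theta I+B]\ge k\,[\LL:\K]=\dim_\K\LL[B].\qedhere
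\]
\end{proof}

\subsection{Proof of Theorem \ref{thm}(iii)}

\begin{proof}
Extension of scalars gives $c_m(\K)\le c_m(\F)\le c_m(\overline\F)$. So we may assume that $\F$ is algebraically closed, and must show that
\[
N:=\dim_\F\F[A_1,\dots,A_m]\le c_m(\K)\,n
\]
for all commuting $A_1,\dots,A_m\in\M_n(\F)$. The algebra preserves the generalized eigenspaces of $A_1$ and embeds in the product of its restrictions to them. It is therefore enough to treat one such space. After subtracting a scalar, we may assume $A_1^n=0$.

Choose $N$ linearly independent monomials in the $A_i$. Their entries form an $n^2\times N$ matrix with a nonzero $N\times N$ minor $\Delta$. Let $D\subset\F$ be the $\K$-algebra generated by $\Delta^{-1}$ and the entries of the $A_i$, and let $\LL$ be the quotient of $D$ by a maximal ideal. Then $\LL=\K(\theta)$ has finite degree $\delta$ over $\K$. The images $B_i\in\M_n(\LL)$ of the $A_i$ commute, and $B_1^n=0$. The image of $\Delta$ is nonzero, so $\dim_\LL\LL[B_1,\dots,B_m]\ge N$.

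By Lemma \ref{lem:absorb},
\[
\K[\theta I+B_1,B_2,\dots,B_m]=\LL[B_1,\dots,B_m].
\]
Thus $m$ commuting $\K$-linear operators on $\LL^n\cong\K^{\delta n}$ generate a $\K$-algebra of dimension at least $\delta N$. Therefore $\delta N\le c_m(\K)\,\delta n$, as required.
\end{proof}

\subsection*{AI disclosure}
This note was written by an AI system.

\end{document}
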